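\documentclass[leqno, 12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathbb{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Db}{\overline{D}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ct}{\mathrm{ct}}

\begin{document}

\title{Lie Ideals of Leavitt Path Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine all the Lie ideals of the Leavitt path algebra $L=L_K(E)$, for every field $K$ and every directed graph $E$. Apart from an explicit family that occurs only in characteristic $2$, they are the subspaces that lie between $[I,L]$ and the preimage $C(I)$ of the center of $L/I$, for some ideal $I$, and that satisfy an index condition at certain cycles of $E$. We compute $C(I)/[I,L]$ for every ideal $I$, graded or not. As an application, we decide for an arbitrary graph when the Lie algebra $[L,L]$ is simple.

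\medskip

\noindent
\emph{Keywords:} Leavitt path algebra, Lie ideal, commutator, simple Lie algebra

\noindent
\emph{2020 MSC numbers:} 16S88, 16W10, 17B60.
\end{abstract}

\section{Introduction}

Leavitt path algebras were defined by Abrams and Aranda Pino~\cite{AP} and, independently, by Ara, Moreno, and Pardo~\cite{AMP}. Their two-sided ideals are by now completely understood (see~\cite{AAS} and~\cite{Rangaswamy}). Much less is known about their Lie ideals, that is, the subspaces $U$ of $L=L_K(E)$ such that $[U,L]\subseteq U$.

Abrams and Mesyan~\cite{AM} decided when the Lie algebra $[L,L]$ is simple, assuming that $E$ is row-finite and $L$ is simple, and Alahmedi and Alsulami~\cite{AA} removed the second assumption. Mesyan~\cite{Mesyan} described the elements of $[L,L]$, found the algebras for which $L=[L,L]$, and proved that in these every Lie ideal is an ideal. He pointed out that this is unusual, Lie ideals having been classified for hardly any rings beyond the simple ones treated by Herstein~\cite{Herstein}. Khanh~\cite{Khanh} then found all the Leavitt path algebras in which every Lie ideal is an ideal, and remarked that the general problem appears to be very hard. Recently Nguyen Huynh and Khanh~\cite{HK} solved it for the Toeplitz algebra, whose graph has two vertices and two edges.

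In this paper we solve the problem for all graphs and all fields. Let $J$ be the ideal generated by $[L,L]$, and for an ideal $I$ let $C(I)=\{z\in L \mid [z,L]\subseteq I\}$. Suppose first that $K$ does not have characteristic $2$. We show in Theorem~\ref{main} that a subspace $U$ satisfies $[U,[L,L]]\subseteq U$ if and only if
$$[I,L]\subseteq U\subseteq C(I)$$
for some ideal $I\subseteq J$, which is then unique. Such a subspace is a Lie ideal exactly when it contains the element $s(c)-cc^*$ for each cycle $c$ in an explicit set depending on $U$. To turn this into a classification one needs to know both ends of the interval. We compute $I/[I,L]$ in Theorem~\ref{relative}, whose case $I=L$ is the description of $[L,L]$ in~\cite{Mesyan}, and we compute $C(I)/I$ in Proposition~\ref{center}.

In characteristic $2$ the same statement holds unless $E$ contains one of three small configurations, each of which gives $L$ a quotient $\M_2(K)$ or $\M_2(K[x,x^{-1}])$. In that case there are further Lie ideals, and Theorem~\ref{char2} lists them all. (In this exceptional case we do not classify the subspaces that are invariant only under $[L,L]$.) In Section~\ref{DerivedSect} we remove the hypothesis of row-finiteness from the simplicity criterion of~\cite{AA}. The final section shows that the inclusions displayed above hold for a much wider class of groupoid algebras.

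Inclusions of this shape go back to Herstein, and have been studied systematically by Bre\v{s}ar, Kissin, and Shulman~\cite{BKS}. They parallel Bass's description of normal subgroups of general linear groups~\cite{Bass}. The special role of $2\times 2$ matrices in characteristic $2$ is familiar from the work of Lanski and Montgomery~\cite{LM}. Our main computational tool, Lemma~\ref{residue}, is a version of Tate's formula for residues as traces of commutators~\cite{Tate}.

\section{Definitions and Notation}\label{NotationSect}

Throughout, $K$ is a field and $E$ is a directed graph, with no restriction on its size. Given subsets $A$ and $B$ of an associative $K$-algebra $R$, we write $[A,B]$ for the $K$-span of the elements $[a,b]=ab-ba$ with $a\in A$ and $b\in B$. A \emph{Lie ideal} of $R$ is a $K$-subspace $U$ with $[U,R]\subseteq U$. For an ideal $I$ of $R$ we put $C(I)=\{z\in R\mid [z,R]\subseteq I\}$. Our algebras need not have an identity, and expressions such as $(1-e)a$ stand for $a-ea$.

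\subsection{Graphs}

Write $E=(E^0,E^1,r,s)$. A vertex is \emph{regular} if it is the source of a finite nonzero number of edges, and \emph{singular} otherwise. A \emph{path} is a vertex, or a finite or infinite sequence $e_1e_2\dots$ of edges with $r(e_i)=s(e_{i+1})$. The length of a finite path $p$ is denoted by $|p|$.

Let $X$ be the set consisting of the infinite paths and the finite paths with singular range. For a finite path $p$ and $Z\subseteq X$, let $pZ=\{py\mid y\in Z,\ s(y)=r(p)\}$. The sets $pX\setminus\bigcup_{e\in F}peX$, where $F$ is a finite set of edges with source $r(p)$, form a basis of compact open sets for a Hausdorff topology on $X$. For finite paths $p,q$ with $r(p)=r(q)$, put
$$G(p,q)=\{(py,\,|p|-|q|,\,qy)\mid y\in r(p)X\}.$$
The union $G$ of these sets is a Hausdorff groupoid, with product $(y,m,z)(z,n,w)=(y,m+n,w)$ and with clopen unit space $X$. Its elements are called \emph{arrows}. The arrow $\gamma=(y,m,z)$ has \emph{target} $t(\gamma)=y$ and \emph{domain} $d(\gamma)=z$. A \emph{slice} is a compact open subset of some $G(p,q)$. The slices form a basis for the topology of $G$, they are closed under products and inverses, and $t$ and $d$ map each slice homeomorphically onto a compact open subset of $X$.

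Two points of $X$ lie in the same \emph{orbit} if they are joined by an arrow. A subset of $X$ is \emph{invariant} if it is a union of orbits, and an arrow is \emph{over} such a subset if its domain belongs to it. An \emph{isotropy arrow} is an arrow $\gamma\notin X$ with $t(\gamma)=d(\gamma)$. The set $G(p,p)$ consists of units. If $p\neq q$, then $G(p,q)$ contains no unit and at most one isotropy arrow, because $py=qy$ has at most one solution. In particular, a compact subset of $G$ contains only finitely many isotropy arrows.

An orbit $O$ is \emph{periodic} if it contains $c^\infty=ccc\dots$ for some closed path $c$ of positive length. Only periodic orbits carry isotropy arrows. In this case we fix such a path $c_O$ of least length and put $y_O=c_O^\infty$. If instead $O$ consists of finite paths, we let $y_O$ be their common range. Orbits of these two kinds will be called \emph{based}; every finite orbit is based. For each $y$ in a based orbit $O$, fix a path $p_y$ with $y=p_yy_O$, taking a vertex for $y=y_O$. Every arrow over a periodic orbit $O$ has the form
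$$\gamma=(y,\,|p_y|+n|c_O|-|p_z|,\,z)$$
for a unique integer $n=n(\gamma)$. For all other arrows we put $n(\gamma)=0$. Then $n(\alpha\beta)=n(\alpha)+n(\beta)$.

\subsection{Path Algebras}

The \emph{Leavitt path algebra} $L=L_K(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ ($e\in E^1$), subject to
$$s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}r(e),$$
and to $v=\sum_{s(e)=v}ee^*$ for each regular $v$. We use the groupoid model of $L$ (see~\cite{CS}, and~\cite{Rigby} for graphs of arbitrary cardinality). It identifies $L$ with the algebra of locally constant, compactly supported functions $G\to K$ under convolution, in such a way that $pq^*$ is the indicator function $1_{G(p,q)}$. Thus $L$ is spanned by the indicator functions of slices, and $1_V1_W=1_{VW}$. The set $\EE$ of indicator functions of compact open subsets of $X$ is a commuting set of local units for $L$.

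For an orbit $O$, let $B_O=K[x,x^{-1}]$ if $O$ is periodic, and $B_O=K$ otherwise. The formula
$$\pi_O(a)_{y,z}=\sum_{t(\gamma)=y,\ d(\gamma)=z}a(\gamma)x^{n(\gamma)}\qquad (y,z\in O)$$
defines a homomorphism from $L$ to the ring of row- and column-finite $O\times O$ matrices over $B_O$. An element of $L$ is determined by its images under the $\pi_O$. For an ideal $\fa$ of $B_O$, we write $\M_O(\fa)$ for the set of $O\times O$ matrices over $\fa$ with finitely many nonzero entries. Matrix units are denoted by $E_{yz}$.

Let $\Omega\subseteq X$ be open and invariant. The elements of $L$ supported over $\Omega$ form an ideal $L(\Omega)$, which has local units in $\EE$. An orbit is \emph{isolated modulo} $\Omega$ if it lies in $X\setminus\Omega$ and one (hence each) of its points is isolated in $X\setminus \Omega$. If $\OO$ is a set of such orbits, then $\Omega'=\Omega\cup\bigcup\OO$ is open, and the maps $\pi_O$ induce an isomorphism
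\begin{equation}\label{layer}
L(\Omega')/L(\Omega)\cong\bigoplus_{O\in\OO}\M_O(B_O).
\end{equation}

\begin{definition}
Let $O$ be a periodic orbit, $c=c_O$, and $v=s(c)$. The \emph{index element} of $O$ is $w_O=v-cc^*=[c^*,c]$. It is the indicator function of $vX\setminus cX$. \hfill $\Box$
\end{definition}

\begin{lemma}\label{exits}
Let $O$ be a periodic orbit, $c=c_O$, and $v=s(c)$. Then every point of $vX\setminus\{c^\infty\}$ has an infinite orbit. If $\Omega$ is open and invariant, and $O$ is contained in $\Omega$ or isolated modulo $\Omega$, then $vX\setminus\{c^\infty\}\subseteq\Omega$. In particular, $w_O\in L(\Omega)$ in this case.
\end{lemma}

\begin{proof}
Let $y\in vX\setminus\{c^\infty\}$. The points $c^ky$ lie in the orbit of $y$, are distinct from each other and from $c^\infty$, and converge to $c^\infty$. Both claims follow.
\end{proof}

\subsection{Ideals}

For an ideal $I$ of $L$ and an orbit $O$, let $\fa_O(I)$ be the ideal of $B_O$ generated by the entries of the matrices in $\pi_O(I)$. Let $\Omega(I)$ be the union of the orbits with $\fa_O(I)=B_O$, and let $\Omega^+(I)$ be the union of those with $\fa_O(I)\neq 0$. The next lemma restates the known structure theorem for ideals (\cite{Rangaswamy}, \cite[Section 2.8]{AAS}). We include a proof, since we need it in this form.

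\begin{lemma}\label{ideals}
Let $I$ be an ideal of $L$. Then $\Omega(I)$ and $\Omega^+(I)$ are open, and every orbit in $\Omega^+(I)\setminus\Omega(I)$ is periodic and isolated modulo $\Omega(I)$. An element $a\in L$ belongs to $I$ if and only if the entries of $\pi_O(a)$ lie in $\fa_O(I)$ for every orbit $O$. In particular, $L(\Omega(I))\subseteq I\subseteq L(\Omega^+(I))$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of the compact open sets $Z\subseteq X$ with $1_Z\in I$. Since $1_{t(V)}=1_V1_{d(V)}1_{V^{-1}}$ for each slice $V$, the set $\Omega$ is invariant, and $L(\Omega)\subseteq I$.

Suppose that $a\in I$ and $a(\gamma)=k\neq 0$, where $y=d(\gamma)\notin\Omega$. We claim that the orbit of $y$ is periodic and isolated modulo $\Omega$. Multiplying $a$ on the left by $1_{V^{-1}}$, for a slice $V$ containing $\gamma$, we may assume that $\gamma=y$. The support $S$ of $a$ contains only finitely many isotropy arrows. So if the claim fails, then there is a point $y'\in X\setminus\Omega$ with $a(y')=k$ that is not the domain of any of them. Since $S\setminus X$ is compact, $y'$ has a compact open neighborhood $Z$ on which $a$ is constant, such that no arrow of $S\setminus X$ has both ends in $Z$. Then $k1_Z=1_Za1_Z\in I$, contradicting $y'\notin\Omega$.

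By~\eqref{layer}, it follows that $I/L(\Omega)=\bigoplus_O\M_O(\fa_O(I))$, where $O$ runs over the periodic orbits isolated modulo $\Omega$. Each of these $\fa_O(I)$ is proper, since otherwise $I$ would contain $1_Z$ for some compact open $Z$ meeting $O$. Hence $\Omega=\Omega(I)$, and all the assertions follow.
\end{proof}

\section{Relative Commutators}

Our goal in this section is to describe $[I,L]$ for an arbitrary ideal $I$. We begin with the ideals $L(\Omega)$, which are the graded ones.

\begin{definition}
Let $\Omega\subseteq X$ be open and invariant. Let $D(\Omega)$ be the space of locally constant, compactly supported functions $\Omega\to K$, and let $\Db(\Omega)$ be its quotient by the span of the functions $1_{d(V)}-1_{t(V)}$, where $V$ is a slice over $\Omega$. For $a\in L(\Omega)$, let $\tau_\Omega(a)\in\Db(\Omega)$ be the class of the restriction $a|_X$.

Let $B^\circ$ be the space of Laurent polynomials with constant term $0$. For a periodic orbit $O$ and $a\in L$, let $\tau_O(a)=\sum_\gamma a(\gamma)x^{n(\gamma)}\in B^\circ$, where $\gamma$ runs over the isotropy arrows over $O$. \hfill $\Box$
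\end{definition}

The space $\Db(\Omega)$ can be read off from the graph. Let $H$ be the set of vertices $v$ with $vX\subseteq\Omega$, and let $H'$ be the set of singular vertices that are not in $H$ but lie in $\Omega$ as points of $X$. Then $\Db(\Omega)$ has a generator for each element of $H\cup H'$, and a defining relation $v=\sum_{s(e)=v}r(e)$ for each regular $v\in H$. This follows by applying \cite[Theorem 14]{AM} to $L(\Omega)$, which is itself a Leavitt path algebra~\cite[Section 2.5]{AAS}. We use this presentation only in the examples.

\begin{proposition}\label{graded}
Let $\Omega\subseteq X$ be open and invariant. Then $[L(\Omega),L]=[L(\Omega),L(\Omega)]$, and the maps $\tau_\Omega$ and $\tau_O$ induce an isomorphism
$$L(\Omega)/[L(\Omega),L]\cong\Db(\Omega)\oplus\bigoplus_{O\subseteq\Omega\ \mathrm{periodic}}B^\circ.$$
\end{proposition}

\begin{proof}
Let $V$ be a slice over $\Omega$ and $V'$ any slice. Then
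\begin{equation}\label{unitpart}
[1_V,1_{V'}]|_X=1_{d(W)}-1_{t(W)},\quad\text{where } W=V^{-1}\cap V'.
\end{equation}
Also, $\alpha\beta\mapsto\beta\alpha$ matches the isotropy arrows in $VV'$ with those in $V'V$, preserving the orbit and the value of $n$. So all our maps vanish on $[L(\Omega),L]$. Together they are clearly onto. It remains to show that their common kernel lies in $M=[L(\Omega),L(\Omega)]$.

A slice $V$ over $\Omega$ containing neither units nor isotropy arrows is a finite disjoint union of slices $V_i$ with $t(V_i)\cap d(V_i)=\emptyset$. As $1_{V_i}=[1_{t(V_i)},1_{V_i}]$, we get $1_V\in M$. Hence, if two slices $V,V'$ over $\Omega$ contain the same isotropy arrow $\gamma$, then $1_V-1_{V'}=1_{V\setminus V'}-1_{V'\setminus V}\in M$. If $\gamma'$ is an isotropy arrow over the same orbit with $n(\gamma')=n(\gamma)$, then $\gamma=\alpha\beta$ and $\gamma'=\beta\alpha$ for some $\alpha$ and $\beta$. Taking slices around $\alpha$ and $\beta$, we see that the class of $1_V$ modulo $M$ depends only on the orbit and on $n(\gamma)$.

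Therefore an element $a\in L(\Omega)$ killed by every $\tau_O$ is congruent to $a|_X$ modulo $M$. If also $\tau_\Omega(a)=0$, then $a|_X\in M$, because $1_{d(V)}-1_{t(V)}=[1_{V^{-1}},1_V]$.
\end{proof}

A sum of commutators can lie in $L(\Omega)$ without lying in $[L(\Omega),L]$. The next lemma measures this. Write $\partial=x\,\frac{d}{dx}$, applied entrywise to matrices, and write $\ct(g)$ for the constant term of $g\in K[x,x^{-1}]$. If $O$ is periodic and $\pi_O(a)\in\M_O(B_O)$, put
$$\res_O(a,b)=\ct\big(\tr(\pi_O(a)\,\partial\pi_O(b))\big)=\sum_{\gamma\ \mathrm{over}\ O}n(\gamma)a(\gamma^{-1})b(\gamma).$$

\begin{lemma}\label{residue}
Let $\Omega\subseteq X$ be open and invariant, let $\OO$ be a set of based orbits that are isolated modulo $\Omega$, and let $\Omega'=\Omega\cup\bigcup\OO$. Suppose that $a_i\in L(\Omega')$ and $b_i\in L$ are such that $a=\sum_i[a_i,b_i]$ lies in $L(\Omega)$. Then
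$$a\equiv\sum_{O\in\OO\ \mathrm{periodic}}\Big(\sum_i\res_O(a_i,b_i)\Big)w_O\pmod{[L(\Omega),L]}.$$
\end{lemma}

\begin{proof}
For each $O\in\OO$ choose a compact open set $Z_O\subseteq s(y_O)X$ with $Z_O\setminus\Omega=\{y_O\}$. When $O$ is periodic, we take $Z_O=s(y_O)X$, as Lemma~\ref{exits} allows. Denote classes in $\Db(\Omega)$ by angle brackets, and define $\lambda:D(\Omega')\to\Db(\Omega)$ by
$$\lambda(f)=\Big\langle f-\sum_{O\in\OO}\sum_{y\in O}f(y)1_{p_yZ_O}\Big\rangle.$$
This makes sense, since the sum is finite and $p_yZ_O\setminus\Omega=\{y\}$. We claim that for every slice $W$ over $\Omega'$,
\begin{equation}\label{defect}
\lambda(1_{d(W)}-1_{t(W)})=\sum_{O\in\OO\ \mathrm{periodic}}\ \sum_{\gamma\in W\ \mathrm{over}\ O}n(\gamma)\langle w_O\rangle.
\end{equation}
Both sides are additive in $W$, vanish when $W$ is over $\Omega$, and change sign when $W$ is inverted. So we may assume that $W$ is a small neighborhood of an arrow $\gamma$ from $z$ to $y$ over some $O\in\OO$, and that $n=n(\gamma)\geq 0$. Write $c=c_O$; if $O$ is not periodic, read $c^n$ as the vertex $y_O$. We may then assume that $d(W)=p_zZ$ and $t(W)=p_yc^nZ$, where $Z\subseteq Z_O$ is a compact open neighborhood of $y_O$. Prefixing by a path does not change the class of an element of $D(\Omega)$. Therefore
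\begin{align*}
\lambda(1_{d(W)}-1_{t(W)})&=\langle 1_Z-1_{Z_O}\rangle-\langle 1_{c^nZ}-1_{Z_O}\rangle=\langle 1_{Z_O}-1_{c^nZ_O}\rangle\\
&=\sum_{j=0}^{n-1}\langle 1_{c^jZ_O}-1_{c^{j+1}Z_O}\rangle,
\end{align*}
where the second equality uses $\langle 1_{Z_O\setminus Z}\rangle=\langle 1_{c^n(Z_O\setminus Z)}\rangle$. Each term of the last sum is $\langle w_O\rangle$, which proves~\eqref{defect}.

By~\eqref{unitpart}, \eqref{defect}, and bilinearity, $\lambda([a_i,b_i]|_X)=\sum_O\res_O(a_i,b_i)\langle w_O\rangle$. Since $a\in L(\Omega)$, we have $\lambda(a|_X)=\tau_\Omega(a)$. So the two sides of the required congruence have the same image under $\tau_\Omega$. Both are killed by every $\tau_O$, and Proposition~\ref{graded} applies.
\end{proof}

\begin{theorem}\label{relative}
Let $I$ be an ideal of $L$, and write $\Omega=\Omega(I)$ and $\Omega^+=\Omega^+(I)$. Then the following hold.
\begin{enumerate}
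\item[$(1)$] $w_O\in[I,L]$ for every orbit $O\subseteq\Omega^+\setminus\Omega$.
\item[$(2)$] $[I,L]=I\cap[L(\Omega^+),L]$.
\item[$(3)$] The maps $\tau_{\Omega^+}$ and $\tau_O$ identify $I/[I,L]$ with the space of all
$$\big(\langle f\rangle,(g_O)\big)\in\Db(\Omega^+)\oplus\bigoplus_{O\subseteq\Omega^+\ \mathrm{periodic}}B^\circ$$
such that $g_O+\sum_{y\in O}f(y)\in\fa_O(I)$ for every orbit $O\subseteq\Omega^+\setminus\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose $g\in\fa_O(I)$ with $\ct(g)=1$, and $a\in I\cap L(\Omega\cup O)$ with $\pi_O(a)=gx^{-1}E_{y_Oy_O}$. By Lemma~\ref{exits}, $\pi_O(c_O)=xE_{y_Oy_O}$. Hence $[a,c_O]\in L(\Omega)$ and $\res_O(a,c_O)=1$. Lemma~\ref{residue} gives $w_O\in[a,c_O]+[L(\Omega),L]\subseteq[I,L]$.

(2) One inclusion is clear, so let $a\in I\cap[L(\Omega^+),L]$. For each orbit $O\subseteq\Omega^+\setminus\Omega$, the matrix $\pi_O(a)\in\M_O(\fa_O(I))$ has trace zero. It is thus a sum of matrices of the forms $gE_{yz}=[gE_{yy},E_{yz}]$ and $g(E_{yy}-E_{zz})=[gE_{yz},E_{zy}]$, with $g\in\fa_O(I)$ and $y\neq z$. Using~\eqref{layer} to subtract an element of $[I,L]$, we may assume that $a\in L(\Omega)$. Now Lemma~\ref{residue} and (1) show that $a\in[I,L]$.

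(3) By (2) and Proposition~\ref{graded}, the maps are injective on $I/[I,L]$. If $a\in L(\Omega^+)$ has image $(\langle f\rangle,(g_O))$, then $g_O+\sum_{y\in O}f(y)=\tr\pi_O(a)$ for each $O\subseteq\Omega^+\setminus\Omega$. So the stated condition is necessary. If it holds, then after changing $a$ by an element of $[L(\Omega^+),L]$ we may assume that each such $\pi_O(a)$ is a multiple of $E_{y_Oy_O}$, and then $a\in I$.
\end{proof}

\section{Elements Central Modulo an Ideal}

We now turn to $C(I)$. For $I=0$ the following result is the description of the center of $L$ in~\cite{CMMS}.

\begin{proposition}\label{center}
Let $I$ be an ideal of $L$, and let $\Omega=\Omega(I)$. An element $z\in L$ lies in $C(I)$ if and only if, for every orbit $O$, the matrix $\pi_O(z)$ is congruent modulo $\fa_O(I)$ to a scalar matrix. The space $C(I)$ is spanned by $I$ together with
\begin{enumerate}
\item[$(a)$] the functions in $D(X)$ that are constant on each orbit in $X\setminus\Omega$, and
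\item[$(b)$] the elements $z\in L(\Omega\cup O)$ with $\pi_O(z)$ scalar, where $O$ is a finite periodic orbit that is isolated modulo $\Omega$.
\end{enumerate}
Consequently, $C(I)/I$ is isomorphic to the direct sum of the space of locally constant, compactly supported functions on $X\setminus\Omega$ that are constant on orbits, and of the spaces $B_O/(K+\fa_O(I))$, with $O$ as in $(b)$.
\end{proposition}

\begin{proof}
Write $\fa_O=\fa_O(I)$. The condition in the first claim is sufficient, by Lemma~\ref{ideals}. Conversely, let $z\in C(I)$, and let $y\neq y'$ be points of $O$. If $e\in\EE$ is $1$ at $y$ and $0$ at $y'$, then $\pi_O([e,z])_{y,y'}=\pi_O(z)_{y,y'}$. If $V$ is a slice containing an arrow $\gamma$ from $y'$ to $y$, then
\begin{equation}\label{diagonal}
\pi_O([z,1_V])_{y,y'}=x^{n(\gamma)}\big(\pi_O(z)_{y,y}-\pi_O(z)_{y',y'}\big).
\end{equation}
So $\pi_O(z)$ is scalar modulo $\fa_O$. This proves the first claim, and shows that the elements in $(a)$ and $(b)$ lie in $C(I)$.

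Let $z\in C(I)$ have support $S$, and let $F$ be the set of arrows in $S\setminus X$ that are not over $\Omega$. We claim that $F$ is finite. It contains only finitely many isotropy arrows. Suppose that $\gamma\in F$ lies over $O$ and that $t(\gamma)\neq d(\gamma)$. The corresponding entry of $\pi_O(z)$ is a nonzero element of the proper ideal $\fa_O$, and so is not a monomial. Hence $S$ contains a second arrow $\gamma'$ with the same ends, and $\gamma^{-1}\gamma'$ is an isotropy arrow in the compact set $S^{-1}S$. This leaves finitely many choices for $d(\gamma)$, and hence for $\gamma$.

The argument also shows that each $\gamma\in F$ lies over a periodic orbit. That orbit is isolated modulo $\Omega$, because a small slice $V\subseteq S\setminus X$ around $\gamma$ satisfies $d(V)\setminus\Omega=\{d(\gamma)\}$. Let $O$ be one of these finitely many orbits. If $O$ is finite, then by subtracting an element of $I\cap L(\Omega\cup O)$ and an element of type $(b)$ we can make $\pi_O(z)=0$. If $O$ is infinite, then $\pi_O(z)$ differs in finitely many entries from a diagonal matrix over $K$. As $K\cap\fa_O=0$, it differs from a scalar matrix over $K$ by an element of $\M_O(\fa_O)$, which we can remove by subtracting an element of $I\cap L(\Omega\cup O)$.

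After these changes, which do not affect the other orbits outside $\Omega$, we have $z-z|_X\in L(\Omega)\subseteq I$. Using $K\cap\fa_O=0$ again, we see that $z|_X$ is of type $(a)$. This proves the second claim. The last one follows, since by Lemma~\ref{ideals} the class of $z$ modulo $I$ is determined by its scalars in the rings $B_O/\fa_O$.
\end{proof}

\begin{definition}
For an ideal $I$ of $L$, let $\FF(I)$ be the set of finite periodic orbits $O$ that are isolated modulo $\Omega(I)$ and satisfy $\fa_O(I)=0$. For $z\in C(I)$ and $O\in\FF(I)$, let $z_O\in K[x,x^{-1}]$ be the scalar such that $\pi_O(z)=z_O\cdot 1$. \hfill $\Box$
\end{definition}

Note that $\partial z_O=0$ means that $z_O\in K$ in characteristic $0$, and that $z_O\in K[x^p,x^{-p}]$ in characteristic $p>0$.

\begin{proposition}\label{bracket}
Let $I$ be an ideal of $L$. For all $z\in C(I)$ and $b\in L$,
$$[z,b]\equiv-\sum_{O\in\FF(I)}\ct\big(\partial z_O\cdot\tr\pi_O(b)\big)\,w_O\pmod{[I,L]}.$$
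Hence a subspace $U$ with $[I,L]\subseteq U\subseteq C(I)$ is a Lie ideal if and only if
\begin{equation}\label{index}
w_O\in U\ \text{ whenever $O\in\FF(I)$ and $\partial z_O\neq 0$ for some $z\in U$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $\Omega=\Omega(I)$. It suffices to check the congruence on the spanning elements of Proposition~\ref{center}. For $z\in I$ it is trivial. If $z$ is of type $(a)$, then the right side is $0$, and $[z,b](\gamma)=\big(z(t(\gamma))-z(d(\gamma))\big)b(\gamma)$. So $[z,b]$ lies in $L(\Omega)$ and vanishes at all units and isotropy arrows. By Proposition~\ref{graded}, it belongs to $[L(\Omega),L]$.

Let $z$ be of type $(b)$, with $\pi_O(z)=g\cdot 1$. Then $[z,b]\in L(\Omega)$, and by Lemma~\ref{residue} this element is congruent to $\res_O(z,b)w_O$. Since $\ct\circ\partial=0$, we have $\res_O(z,b)=-\ct(\partial g\cdot\tr\pi_O(b))$. This is the required formula if $O\in\FF(I)$. If not, then $w_O\in[I,L]$ by Theorem~\ref{relative}(1), and both sides are congruent to $0$.

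For the last claim, note that given $O\in\FF(I)$, we can choose $b\in L(\Omega\cup O)$ with any prescribed value of $\tr\pi_O(b)$.
\end{proof}

\section{Lie Ideals}\label{MainSect}

Let $X_n$ be the union of the orbits with at least $n$ points. Given distinct points $y_1,\dots,y_n$ in one orbit, we can choose slices $V_1,\dots,V_n$ whose common domain $V_1$ is a small neighborhood of $y_1$ in $X$, and whose targets are disjoint neighborhoods of $y_1,\dots,y_n$. The elements $e_{ij}=1_{V_iV_j^{-1}}$ are then matrix units with $e_{ii}\in\EE$. We call them an \emph{$n$-frame} through $y_1,\dots,y_n$. In particular, $X_n$ is open. Put
$$J=L(X_2)\qquad\text{and}\qquad J_3=L(X_3).$$

Call an element of $L$ \emph{off-diagonal} if it lies in $eLf$ for some $e,f\in\EE$ with $ef=0$. Such an element $a$ lies in $J$, and $a=[e,a]$. The off-diagonal elements generate $J$ as an algebra. Indeed, if $\gamma$ is over $X_2$ and $V$ is a small slice around $\gamma$, then either $1_V$ is off-diagonal, or $1_V=e_{12}(e_{21}1_V)$ is a product of two off-diagonal elements, for a $2$-frame with $1_V\in e_{11}Le_{11}$. Since $\pi_O(L)$ is commutative when $|O|=1$, it follows that $J$ is the ideal generated by $[L,L]$.

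Small orbits are easy to find in $E$. Those with one point come from singular vertices that receive no edges, and from loops whose vertex receives no other edge. Those with two points come from
\begin{enumerate}
\item[(i)] a singular vertex that receives exactly one edge, whose source receives none;
\item[(ii)] a loop whose vertex receives exactly one other edge, whose source receives none;
\item[(iii)] a cycle of length $2$ whose vertices receive no other edges.
\end{enumerate}

\begin{lemma}\label{twopoints}
Every orbit with two points is isolated modulo $X_3$.
\end{lemma}

\begin{proof}
For periodic orbits this follows from Lemma~\ref{exits}. Otherwise the orbit is $\{w,fw\}$, where $w$ is a singular vertex and $f$ is an edge, and no closed path of positive length passes through $w$. Any point of $wX$ other than $w$ has the form $ey$ for some edge $e$. The points $y$, $ey$, and $fey$ of its orbit are distinct, since an equality between two of them would give such a closed path.
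\end{proof}

For the next four lemmas, fix a subspace $U\subseteq L$ such that $[a,U]\subseteq U$ for every off-diagonal element $a$. Let $I_U$ be the sum of all the ideals $\fm\subseteq J$ whose off-diagonal elements lie in $U$. Since $e(\sum\fm)f=\sum e\fm f$, the off-diagonal elements of $I_U$ also lie in $U$.

\begin{lemma}\label{lower}
$[I_U,L]\subseteq U$.
\end{lemma}

\begin{proof}
Let $a\in I_U$ and $b\in L$, and choose $e\in\EE\cap J$ with $ea=a=ae$. Then
$$[a,b]-[a,ebe]=ab(1-e)-(1-e)ba$$
is a sum of off-diagonal elements of $I_U$. So we may assume that $b\in J$. By the identity $[a,bb']=[ab,b']+[b'a,b]$, we may further assume that $b\in eLf$ for some orthogonal $e,f\in\EE$. Now
$$[a,b]=[fae,b]+(1-f)ab-ba(1-e).$$
The elements $fae$, $(1-f)ab$, and $ba(1-e)$ of $I_U$ are off-diagonal, and so $[a,b]\in U$.
\end{proof}

\begin{lemma}\label{spread}
Let $(e_{ij})$ be a $2$-frame, and let $\fm$ be an ideal generated by a subset of $e_{11}Le_{22}$. If $e_{11}\fm e_{22}$ and $e_{22}\fm e_{11}$ are contained in $U$, then $\fm\subseteq I_U$.
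\end{lemma}

\begin{proof}
The ideal $\fm$ is also generated by $e_{22}\fm e_{11}$, so the hypotheses are symmetric in the two indices. We must show that $e\fm f\subseteq U$ for orthogonal $e,f\in\EE$. Splitting $e$ and $f$, we may assume that each is either below or orthogonal to each $e_{ii}$. By symmetry, we may assume that $ee_{22}=0$.

The space $e\fm f$ is spanned by products $amb$, with $a\in eLe_{11}$, $m\in e_{11}\fm e_{22}$, and $b\in e_{22}Lf$. If $f\leq e_{22}$, then $mb\in e_{11}\fm e_{22}$, and we put $m'=mb$. Otherwise put $m'=m$. In either case $am'\in U$. Indeed, if $e\leq e_{11}$, then $am'\in e_{11}\fm e_{22}$, and if not, then $a$ is off-diagonal and $am'=[a,m']$. This finishes the case $f\leq e_{22}$. In the other case $b$ is off-diagonal, and $amb=[am,b]\in U$, since $ba=0$.
\end{proof}

\begin{lemma}\label{three}
If $(e_{ij})$ is a $3$-frame, then $e_{22}Ue_{11}\subseteq I_U$. If $|O|\geq 3$ and $u\in U$, then $\pi_O(u)$ is scalar modulo $\fa_O(I_U)$.
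\end{lemma}

\begin{proof}
For $i\neq j$ put $M_{ij}=U\cap e_{ii}Le_{jj}$. If $i,j,k$ are distinct, then
$$(e_{kk}Le_{ii})M_{ij}\subseteq M_{kj}\qquad\text{and}\qquad M_{ij}(e_{jj}Le_{kk})\subseteq M_{ik},$$
because these products are commutators. Applying each inclusion twice shows that $M_{12}$ is closed under left multiplication by $e_{11}Le_{11}$ and right multiplication by $e_{22}Le_{22}$. So $\fm=LM_{12}L$ satisfies $e_{11}\fm e_{22}=M_{12}$, and
$$e_{22}\fm e_{11}=e_{23}\big((e_{31}M_{12})e_{21}\big)\subseteq M_{21}.$$
By Lemma~\ref{spread}, $M_{12}\subseteq I_U$. For $u\in U$ we have
$$e_{12}ue_{12}=[e_{32},[e_{13},[e_{12},u]]]\in M_{12},$$
and hence $e_{22}ue_{11}\in I_U$.

If $|O|\geq 3$, then there is a $3$-frame through any two distinct points of $O$. So the entries of $\pi_O(u)$ off the diagonal lie in $\fa_O(I_U)$. Applying this to $[u,e_{12}]\in U$ and using~\eqref{diagonal}, we see that the diagonal entries are congruent to each other.
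\end{proof}

If $|O|=2$, then $X_3\cup O$ is open by Lemma~\ref{twopoints}. We identify $\pi_O(L)$ with $\M_2(B_O)$, and we can choose a $2$-frame in $L(X_3\cup O)$ with $\pi_O(e_{ij})=E_{ij}$. Such a frame will be called \emph{adapted} to $O$.

\begin{lemma}\label{two}
Suppose that $K$ does not have characteristic $2$. If $|O|=2$ and $u\in U$, then $\pi_O(u)$ is scalar modulo $\fa_O(I_U)$.
\end{lemma}

\begin{proof}
Let $(e_{ij})$ be adapted to $O$, and let $\beta=\pi_O(u)_{2,1}$. The element
$$m=e_{12}ue_{12}=-\tfrac12[e_{12},[e_{12},u]]$$
lies in $U$, and $\pi_O(m)=\beta E_{12}$. Put $\fm=LmL\subseteq L(X_3\cup O)$. If $|O'|\geq 3$, then $\pi_{O'}(m)$ has zero diagonal, and so by Lemma~\ref{three} its entries lie in $\fa_{O'}(I_U)$. By Lemma~\ref{ideals}, it follows that $\fm\cap J_3\subseteq I_U$.

Let $m'\in e_{11}\fm e_{22}$. Then $\pi_O(m')=g\beta E_{12}$ for some $g\in B_O$. Choose $a\in e_{11}Le_{11}$ with $\pi_O(a)=\frac12 gE_{11}$. By the Jacobi identity,
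$$m''=[[ae_{12},e_{21}],m]=am+me_{21}ae_{12}$$
lies in $U$. Also, $m''\in e_{11}\fm e_{22}$ and $\pi_O(m'')=\pi_O(m')$. So $m'-m''$ is an off-diagonal element of $\fm\cap J_3$, and hence $m'\in U$. Then also $e_{21}m'e_{21}=-\frac12[e_{21},[e_{21},m']]\in U$.

By Lemma~\ref{spread}, $m\in I_U$, and so $\beta\in\fa_O(I_U)$. The other entry off the diagonal is treated symmetrically, and the diagonal is treated as in Lemma~\ref{three}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $K$ be a field, let $E$ be a graph, and let $L=L_K(E)$. Suppose that $K$ does not have characteristic $2$, or that $E$ contains none of the configurations $(\mathrm{i})$, $(\mathrm{ii})$, $(\mathrm{iii})$. Then the following are equivalent for a subspace $U\subseteq L$.
\begin{enumerate}
\item[$(1)$] $[U,[L,L]]\subseteq U$.
\item[$(2)$] There is an ideal $I\subseteq J$ such that $[I,L]\subseteq U\subseteq C(I)$.
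\end{enumerate}
In this case $I$ is the ideal generated by $[U,L]$, and $U$ is a Lie ideal of $L$ if and only if it satisfies~\eqref{index}.
\end{theorem}

\begin{proof}
Suppose that (1) holds. Off-diagonal elements are commutators, so the preceding lemmas apply to $U$. Let $I=I_U$. Then $[I,L]\subseteq U$ by Lemma~\ref{lower}. By Lemmas~\ref{three} and~\ref{two}, $\pi_O(u)$ is scalar modulo $\fa_O(I)$ for all $u\in U$ and all orbits $O$, the case $|O|=1$ being trivial. So $U\subseteq C(I)$, by Proposition~\ref{center}.

Suppose that (2) holds. The Jacobi identity gives $[C(I),[L,L]]\subseteq[I,L]$, and (1) follows. We have $[U,L]\subseteq I$. Each off-diagonal element $a=[e,a]$ of $I$ lies in $U$, and hence in $[U,L]$. These elements generate $I$ as an ideal. Indeed, every element of $\EE\cap J$ is a sum of corners $e_{11}$ of $2$-frames, and for $a\in I$ we have
$$ae_{11}=(1-e_{11})ae_{11}+(e_{11}ae_{12})e_{21}.$$
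Thus $I$ is generated by $[U,L]$. The last claim is contained in Proposition~\ref{bracket}.
\end{proof}

We call the ideal generated by $[U,L]$ the \emph{level} of $U$. Thus the Lie ideals of level $I$ correspond to the subspaces of $C(I)/[I,L]$ that satisfy~\eqref{index}. The possible levels are given by Lemma~\ref{ideals}, and the space $C(I)/[I,L]$ is given by Theorem~\ref{relative} and Proposition~\ref{center}.

\section{Characteristic Two}

In characteristic $2$, the span of $1$ and $E_{12}$ is a Lie ideal of $\M_2(K)$ that does not have the form in Theorem~\ref{main}. We show here that all the remaining Lie ideals are variations on this one. For an orbit $O$ with two points and $z\in L$, put
$$\theta_O(z)=\big(\pi_O(z)_{1,2},\ \pi_O(z)_{2,1}\big)\in B_O\oplus B_O.$$
In characteristic $2$, a direct computation gives
\begin{equation}\label{theta}
\theta_O([z,b])=\tr\pi_O(b)\cdot\theta_O(z)+\tr\pi_O(z)\cdot\theta_O(b).
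\end{equation}

\begin{theorem}\label{char2}
Let $K$ be a field of characteristic $2$, let $E$ be a graph, and let $L=L_K(E)$. Then the Lie ideals of $L$ correspond bijectively to the triples $(I,U',(N_O))$ in which
\begin{enumerate}
\item[$(1)$] $I\subseteq J$ is an ideal;
\item[$(2)$] $U'$ is a subspace with $[I,L]\subseteq U'\subseteq C(I)$ that satisfies~\eqref{index};
\item[$(3)$] for each orbit $O$ with two points, $N_O$ is a $B_O$-submodule of $B_O\oplus B_O$, the coordinates of its elements generate the ideal $\fa_O(I)$, and it contains $(g,0)$ and $(0,g)$ for all $g\in\tr\pi_O(U')$.
\end{enumerate}
The Lie ideal corresponding to this triple is
\begin{equation}\label{cut}
U=\{z\in U'\mid\theta_O(z)\in N_O\text{ for all $O$ with }|O|=2\}.
\end{equation}
It has level $I$, and satisfies $U+[I,L]=U'$ and $\theta_O(U)=N_O$.
\end{theorem}

\begin{proof}
Start with a triple. By Proposition~\ref{bracket}, $U'$ is a Lie ideal, and so by~\eqref{theta} the subspace~\eqref{cut} is one too. Let $|O|=2$. Using an adapted frame, we can write each pair in $\fa_O(I)\oplus\fa_O(I)$ as $\theta_O(a)$, where $a\in I\cap L(X_3\cup O)$ is a sum of two off-diagonal elements of $I$. Then $a\in[I,L]$, and $a$ vanishes over the other orbits with two points. This shows that $\theta_O(U)=N_O$. It also shows that $U+[I,L]=U'$, because for $z\in C(I)$ the pairs $\theta_O(z)$ have coordinates in $\fa_O(I)$, and by Proposition~\ref{center} only finitely many of them are nonzero. Finally, $U$ contains the off-diagonal elements of $I\cap J_3$. Together with $\theta_O(U)=N_O$, this implies that the level of $U$ has the same ideals $\fa_O$ as $I$. So it equals $I$, by Lemma~\ref{ideals}.

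Conversely, let $U$ be a Lie ideal of level $I$, and put $U'=U+[I,L]$ and $N_O=\theta_O(U)$. Then (1) holds, and (2) holds by Proposition~\ref{bracket}. By~\eqref{theta}, $N_O$ is a submodule containing $(g,0)$ and $(0,g)$ for all $g\in\tr\pi_O(U)=\tr\pi_O(U')$. The ideal $\fa_O(I)$ is generated by the entries of $[\pi_O(U),\M_2(B_O)]$, and hence by these traces and the coordinates of $N_O$. So (3) holds. To prove~\eqref{cut}, it remains to show that
\begin{equation}\label{goal}
a\in U\ \text{ whenever $a\in[I,L]$ and $\theta_O(a)\in N_O$ for all $O$ with $|O|=2$.}
\end{equation}

Put $I_3=I\cap J_3$ and $\Omega_3=\Omega^+(I)\cap X_3=\Omega^+(I_3)$. By Lemma~\ref{three}, $\fa_O(I)\subseteq\fa_O(I_U)$ whenever $|O|\geq 3$, and so $I_3\subseteq I_U$. By Theorem~\ref{relative}(2) and Lemma~\ref{lower},
\begin{equation}\label{large}
I_3\cap[L(\Omega_3),L]=[I_3,L]\subseteq U.
\end{equation}
Let $\OO$ be the set of orbits with two points that lie in $\Omega^+(I)$. Then $\Omega^+(I)=\Omega_3\cup\bigcup\OO$, and these orbits are isolated modulo $\Omega_3$, by Lemma~\ref{twopoints}.

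Fix $O\in\OO$ and an adapted frame. For $u\in U$ with $\theta_O(u)=(\beta,\beta')$, put
$$m(u)=[e_{11},[e_{22},u]]=e_{11}ue_{22}+e_{22}ue_{11}.$$
The two summands are off-diagonal elements of $I$. So $m(u)$ lies in the Lie ideal $U_O=U\cap[I,L]\cap L(\Omega_3\cup O)$, and $\pi_O(m(u))=\beta E_{12}+\beta'E_{21}$. The commutators of this matrix with $gE_{21}$ and $gE_{12}$ are the scalars $g\beta$ and $g\beta'$. Hence $\pi_O(U_O)$ contains every matrix of trace zero over $\fa_O(I)$ whose pair of entries off the diagonal lies in $N_O$.

We claim that if $O\in\OO$ is periodic, then $w_O\in I_3\cap U$. By Lemmas~\ref{exits} and~\ref{ideals}, $w_O\in I_3$. Since $N_O\neq 0$, we may assume by symmetry that $\beta\neq 0$ for some $u$ as above. Choose $u'\in U$ with $\theta_O(u')=x\theta_O(u)$, and $g\in B_O$ with $\ct(x\beta g)=1$. Choose $b,b'\in L$ with $\pi_O(b)=xgE_{21}$ and $\pi_O(b')=gE_{21}$. The element $w=[m(u),b]-[m(u'),b']$ lies in $U_O$ and is killed by $\pi_O$, so it lies in $I_3$. Moreover,
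$$\res_O(m(u),b)-\res_O(m(u'),b')=\ct\big(\beta\,\partial(xg)-x\beta\,\partial g\big)=1.$$
By Lemma~\ref{residue} and~\eqref{large}, $w-w_O\in U$. This proves the claim.

Now let $a$ be as in~\eqref{goal}. Subtracting elements of finitely many $U_O$, we may assume that $a\in I_3\cap[I,L]$. By Lemma~\ref{residue}, $a$ is congruent modulo $[L(\Omega_3),L]$ to a linear combination $w$ of the elements $w_O$, with $O\in\OO$ periodic. By the claim, $w\in I_3\cap U$, and so $a-w\in U$ by~\eqref{large}. Thus $a\in U$.
\end{proof}

\section{The Lie Algebra $[L,L]$}\label{DerivedSect}

Under its hypothesis, Theorem~\ref{main} also gives all the ideals of the Lie algebra $[L,L]$, since they are the subspaces of $[L,L]$ that satisfy condition (1) of that theorem. We record two consequences. Call a loop of $E$ \emph{initial} if its vertex receives no other edge.

\begin{corollary}\label{perfect}
The space $[L,L]$ is spanned by $[J,L]$ and the elements $s(e)-ee^*$, where $e$ is an initial loop. Under the hypothesis of Theorem~\ref{main}, the Lie algebra $[J,L]$ is perfect and equals $[[L,L],[L,L]]$.
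\end{corollary}

\begin{proof}
We have $C(J)=L$, and $\FF(J)$ consists of the orbits $\{e^\infty\}$ with $e$ an initial loop. So the first claim follows from Proposition~\ref{bracket}.

Let $U=[[J,L],[J,L]]$. Since $[L,L]\subseteq J$, we have $U\subseteq[[L,L],[L,L]]\subseteq[J,L]$. The Lie ideal $U$ contains $e_{12}=[e_{13},e_{32}]$ for each $3$-frame, and $2e_{12}=[[e_{12},e_{21}],e_{12}]$ for each $2$-frame. So its level is $J$, and Theorem~\ref{main} gives $[J,L]\subseteq U$.
\end{proof}

\begin{corollary}\label{simple}
Let $K$ be any field and $E$ any graph. Then $[L,L]$ is a simple Lie algebra if and only if the following conditions hold.
\begin{enumerate}
\item[$(1)$] $J$ is a nonzero simple ring.
\item[$(2)$] The class of $s(e)-ee^*$ in $\Db(X_2)$ is zero for every initial loop $e$.
\item[$(3)$] If $X_2$ is compact, then the class of $1_{X_2}$ in $\Db(X_2)$ is not zero.
\end{enumerate}
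\end{corollary}

\begin{proof}
Suppose first that $K$ has characteristic $2$ and that some orbit $O$ has two points. Then $\pi_O([L,L])$ is a nonzero nilpotent Lie algebra, so $[L,L]$ is not simple. Also, (1) forces $J\cong\M_2(K)$, whose identity is a commutator, and then (3) fails. So we may assume the hypothesis of Theorem~\ref{main}.

By Proposition~\ref{graded} and Corollary~\ref{perfect}, (2) says that $[L,L]=[J,L]$, and (3) says that $J$ has no identity lying in $[J,L]$. Since $J$ has local units, its ideals are ideals of $L$. For $I\subseteq J$, the ideal $[I,L]$ of $[L,L]$ has level $I$. Hence if $[L,L]$ is simple, then (1) and (2) hold. So does (3), because an identity of $J$ is central in $L$.

Conversely, assume the three conditions. Then $[L,L]$ is nonzero and perfect. An ideal of $[L,L]$ of level $J$ contains $[J,L]=[L,L]$, and one of level $0$ lies in $C(0)\cap J$. By~\eqref{layer} and (1), $X_2$ has no isolated periodic point and no proper nonempty open invariant subset. So by Proposition~\ref{center}, $C(0)\cap J$ is spanned by $1_{X_2}$ if $X_2$ is compact, and is zero otherwise. By (3), it meets $[L,L]$ trivially.
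\end{proof}

\begin{example}
Let $E$ have two vertices $u$ and $v$, a loop $e$ at $u$, an edge $f$ from $u$ to $v$, and $n$ loops at $v$, where $n=0$ or $n\geq 2$. The only finite orbit is $O=\{e^\infty\}$. The ideal $J$ is generated by $v$ and is simple, and $L/J\cong K[x,x^{-1}]$. The Lie ideals of level $0$ are $0$ and $K\cdot 1$. The space $\Db(X_2)$ is spanned by the class of $v$, which is also the class of $w_O=ff^*$. This class is nonzero exactly when $n=0$ or $n=1$ in $K$, the first equality being one of integers.

If the class is zero, then the Lie ideals of level $J$ are all the subspaces containing $[J,L]$, and $[L,L]$ is simple. If it is nonzero, then a subspace containing $[J,L]$ is a Lie ideal if and only if it contains $v$, or its image in $K[x,x^{-1}]$ is killed by $\partial$. For $n=0$ we recover the classification in~\cite{HK}. \hfill $\Box$
\end{example}

\section{Other Groupoids}

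We end by observing that, in the absence of small orbits, the first part of Theorem~\ref{main} does not depend on the graph. Let $G$ now be any Hausdorff ample groupoid, and let $A$ be its Steinberg algebra over $K$, that is, the convolution algebra of locally constant, compactly supported functions on $G$ (see~\cite{CS}). These algebras include the Kumjian--Pask algebras of higher-rank graphs. Frames and off-diagonal elements are defined as before, with compact open bisections in place of slices.

\begin{theorem}
Suppose that every orbit of $G$ has at least three points. Then a subspace $U\subseteq A$ satisfies $[U,[A,A]]\subseteq U$ if and only if $[I,A]\subseteq U\subseteq C(I)$ for some ideal $I$ of $A$. In this case $I$ is generated by $[U,A]$.
\end{theorem}

\begin{proof}
The ``if'' direction and the last claim are proved as in Theorem~\ref{main}. Suppose that $[U,[A,A]]\subseteq U$. The proofs of Lemmas~\ref{lower} and~\ref{spread}, and of the first claim of Lemma~\ref{three}, apply without change, with $J=A$. So $I=I_U$ satisfies $[I,A]\subseteq U$, and $e_{ii}Ue_{jj}\subseteq I$ for every $3$-frame and all $i\neq j$.

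Let $u\in U$, and let $f\in\EE$ be orthogonal to $e_{11}$, $e_{22}$, and $e_{33}$. For $b\in fAe_{22}$ we have $e_{11}ub=e_{11}[u,b]e_{22}\in I$. The element $e_{11}uf$ lies in the ideal $Ae_{11}A=Ae_{22}A$, which has local units, and so $e_{11}uf\in I$. Similarly $fue_{11}\in I$. Thus $[u,e_{11}]\in I$. Every element of $\EE$ is a sum of such corners $e_{11}$, and hence $[U,\EE]\subseteq I$.

Now let $b\in eAf$, where $e,f\in\EE$ are orthogonal. Modulo $I$, the element $[u,b]$ lies in $eAf$, because $u$ commutes with $e$ and $f$. It also commutes with $e$ modulo $I$, because it belongs to $U$. Therefore $[u,b]\in I$. Since the off-diagonal elements generate $A$, we conclude that $U\subseteq C(I)$.
\end{proof}

\end{document}
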